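# A short proof of the dimension formula for weighted products of digits in Gauss-like systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtawar and Rams computed the Hausdorff dimension of the set of points at which a weighted product of digits is large infinitely often. Their theorem holds in every $d$-decaying Gauss-like system, without bounded distortion. We give a short proof of the full theorem. The upper bound uses one explicit cover. The lower bound estimates the energy of a product measure by a geometric series. Apart from elementary analysis, the only result quoted is Frostman's energy criterion.

## 1. The theorem

Let $d>1$, and let $T_a:[0,1]\to[0,1]$, $a\in\mathbb N=\{1,2,\dots\}$, be $C^1$ maps. For a word $w=w_1\dots w_n$ put

$$T_w=T_{w_1}\circ\dots\circ T_{w_n},\qquad I_w=T_w([0,1]),\qquad \zeta(w)=\min|T_w'|,\qquad \lambda(w)=\max|T_w'|.$$

The empty word gives the identity map. The system is *$d$-decaying Gauss-like* if the following hold.

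- **(G1)** The intervals $I_1,I_2,\dots$ have disjoint interiors, lie in this order from left to right, and have union $[0,1)$.
- **(G2)** There are $r\in\mathbb N$ and $h\in(0,1)$ with $\lambda(w)\le h$ for all $w\in\mathbb N^r$.
- **(G3)** For every $\varepsilon>0$ there is $C>0$ with $C^{-1}a^{-d-\varepsilon}\le\zeta(a)\le\lambda(a)\le Ca^{-d+\varepsilon}$ for all $a\in\mathbb N$.

These are conditions (i)–(v) of [BR]. After reflecting the interval, they include continued fractions and Lüroth expansions, with $d=2$. Outside a countable set, which we ignore, each $x\in[0,1]$ has unique digits $a_n=a_n(x)$ such that $x\in I_{a_1\dots a_n}$ for all $n$.

Fix integers $0\le i_1<\dots<i_k$ and weights $t_1,\dots,t_k>0$. For $\Phi:\mathbb N\to[1,\infty)$ let

$$E(\Phi)=\Big\{x:\ \prod_{m=1}^k a_{n+i_m}(x)^{t_m}\ge\Phi(n)\ \text{ for infinitely many } n\Big\}.$$

Let $S=\{b\in[0,\infty)^k:\sum_m t_mb_m=1\}$. For $b\in[0,\infty)^k$ and $s\ge1/d$ put

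$$A_m(b,s)=(d-1)s\,b_m+(ds-1)\sum_{j<m}b_j,\qquad A(s)=\min_{b\in S}\ \max_{1\le m\le k}A_m(b,s).$$

The function $A$ is nondecreasing on $[1/d,\infty)$. It is positive and continuous there because $S$ is compact. For $s>1/d$ the *pressure* is

$$P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\mathbb N^n}|I_w|^s.$$

Lemma 1 shows that this limit exists.

**Theorem** (Bakhtawar–Rams). *Let $B=\liminf_n\Phi(n)^{1/n}$.*

*(a) If $B<\infty$, then*
$$\dim_H E(\Phi)=s_0(B):=\inf\{s>1/d:\ P(s)\le A(s)\log B\}.$$
*Moreover, $s_0(1)=1$, and $1/d\le s_0(B)<1$ for $B>1$.*

*(b) If $B=\infty$ and $\kappa=\liminf_n(\log\Phi(n))^{1/n}\in[1,\infty]$, then*
$$\dim_H E(\Phi)=\frac1{1+(d-1)\kappa},$$
*which is read as $0$ when $\kappa=\infty$.*

The case $\Phi(n)=B^n$ with $1<B<\infty$ is the main theorem of [BR], their Theorem 1.1. The general statement is their Theorem 1.4. Sections 2–4 prove (a), and Section 5 proves (b).

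### Previous work

For continued fractions, Wang and Wu [WW] treated one digit. Huang, Wu and Xu [HWX] treated unweighted products of consecutive digits. Bakhtawar, Hussain, Kleinbock and Wang [BHKW] treated two weighted consecutive digits, and the Lüroth analogue is in [BGH]. The doubly exponential regime goes back to Łuczak [Łu]; see also [FWLT], and [CWW] for $d$-decaying systems.

Two later papers streamline the lower bounds for the Gauss map. Hussain and Shulga [HS] derive them from one theorem on digits of prescribed exponential sizes, which they prove using several mass distributions on a Cantor set. Yubin He [He] deduces the lower bound of [HWX], together with a large intersection property, from Gibbs measures and a new mass transference principle. Both approaches use bounded distortion.

The only proof of the full theorem that I know is the one in [BR]. Its upper bound discretises the simplex $S$. Its lower bound approximates the pressure by finite alphabets, invokes the existence of conformal measures, and estimates the measure of balls in several ranges of radii. For (b) it quotes a Łuczak-type theorem.

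### What is new

The theorem is due to [BR]. The contribution here is the proof, which is simpler in three ways.

1. **The upper bound needs no discretisation.** We let the threshold for a digit depend on the preceding digits. The covering sum then factorises.
2. **The lower bound never estimates the measure of a ball.** We attach two numbers to each block of digits and bound the energy of a product measure by an explicit series in these numbers. The quantities $A_m(b,s)$ are the exponents of its terms. No conformal measure, Gibbs measure or transference principle is used. Distortion enters only in Lemma 1.
3. **One argument handles every finite $B$.** It covers general $\Phi$, the case $B=1$, and the endpoint $s_0(B)=1/d$ at once. The same estimates give (b) without quoting a Łuczak-type theorem.

Several ingredients are borrowed. The exponents $A_m$, the use of tail intervals at an intermediate position, and the separation of small and large digits in Lemma 1 follow [BR]. Inserting large digits sparsely among words of a fixed length follows [WW]. Splitting an energy integral at the first disagreement is standard on trees; see [Ly]. Energy methods were applied to other limsup sets in [PRe, PRa]. Section 5 adapts ideas of [Łu, FWLT]. No result of these papers is assumed.

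We use two textbook facts.

- **Covering.** Let $\mathcal J_n$ be countable families of intervals with $\sum_n\sum_{J\in\mathcal J_n}|J|^\sigma<\infty$. Then the set of points covered by $\mathcal J_n$ for infinitely many $n$ has dimension at most $\sigma$. This is immediate from the definition of Hausdorff measure.
- **Energy criterion** [F, Theorem 4.13(a)]. If a compact set $F\subset\mathbb R$ carries a Borel probability measure $\mu$ with $\iint|x-y|^{-\sigma}\,d\mu(x)\,d\mu(y)<\infty$, then $\dim_H F\ge\sigma$.

## 2. Preliminaries

Constants implied by $\ll$ and $\gg$ may depend on the system, the positions and weights, and the exponents $s,\sigma$. They do not depend on words, on $n$, or on the parameter $R$ below.

The chain rule and the mean value theorem give

$$\lambda(uv)\le\lambda(u)\lambda(v),\qquad \zeta(w)|x-y|\le|T_wx-T_wy|\le\lambda(w)|x-y|. \tag{1}$$

In particular $\zeta(w)\le|I_w|\le\min\{1,\lambda(w)\}$. By (G3), $\sup_a\lambda(a)<\infty$. Hence (G2) gives, with $\theta=h^{1/r}<1$,

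$$\lambda(w)\ll\theta^n\qquad(w\in\mathbb N^n). \tag{2}$$

By (G1) and induction, the intervals $I_w$, $w\in\mathbb N^n$, have disjoint interiors and total length $1$.

**Lemma 1.** *For $s>1/d$, the limit $P(s)$ exists and is finite. It is unchanged if $|I_w|$ is replaced by $\lambda(w)$ or by $\zeta(w)$. The function $P$ is continuous and strictly decreasing, and $P(1)=0$.*

*Proof.* First define $P$ using $\lambda(w)$. The sums $\sum_{w\in\mathbb N^n}\lambda(w)^s$ are submultiplicative in $n$, finite by (G3), and at least $\zeta(1)^{sn}$. So the limit exists and is finite. By Hölder's inequality $P$ is convex, hence continuous on $(1/d,\infty)$. By (2), $P(s+u)\le P(s)+u\log\theta$ for $u>0$, so $P$ is strictly decreasing.

To compare $\zeta$ with $\lambda$, put $K=e\sup_a\lambda(a)$ and $g_a(x)=\log(K/|T_a'(x)|)\ge1$. Fix $\eta>0$. By (G3), $g_a(x)/\log a\to d$ uniformly in $x$ as $a\to\infty$. So there is $M$ such that

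$$g_a(y)\le(1+\eta)\,g_a(x) \tag{3}$$

for all $a>M$ and all $x,y$. By uniform continuity, there is $\delta>0$ such that (3) also holds when $a\le M$ and $|x-y|\le\delta$. In the remaining cases (3) fails by at most the constant $\max_{a\le M}\|g_a\|_\infty$.

For $w\in\mathbb N^n$, the chain rule gives

$$\log\frac{K^n}{|T_w'(x)|}=\sum_{j=1}^n g_{w_j}(T_{w_{j+1}\dots w_n}x).$$

Compare this sum with the same sum for another point $y$. By (2), the arguments of $g_{w_j}$ differ by more than $\delta$ for only a bounded number of indices $j$. Summing (3) therefore gives

$$\log\frac{K^n}{\zeta(w)}\le(1+\eta)\log\frac{K^n}{\lambda(w)}+C_\eta,$$

with $C_\eta$ independent of $n$ and $w$. Equivalently, $\zeta(w)\ge e^{-C_\eta}K^{-\eta n}\lambda(w)^{1+\eta}$. Hence

$$\liminf_{n\to\infty}\frac1n\log\sum_{w\in\mathbb N^n}\zeta(w)^s\ge P(s+\eta s)-\eta s\log K.$$

Let $\eta\to0$. Since $\zeta(w)\le|I_w|\le\lambda(w)$, all three limits exist and agree. Finally, $P(1)=0$ because $\sum_{w\in\mathbb N^n}|I_w|=1$. ∎

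**The critical exponent.** Let $1\le B<\infty$. The function $P(u)-A(u)\log B$ is continuous and strictly decreasing on $(1/d,\infty)$, and equals $-A(1)\log B$ at $u=1$. Thus $s_0(1)=1$, and $1/d\le s_0(B)<1$ for $B>1$.

Write $s=s_0(B)$. Then $\lim_{u\downarrow s}P(u)\le A(s)\log B$, and $P(s)=A(s)\log B$ if $s>1/d$. Since $P$ is strictly decreasing,

$$P(\sigma)<A(s)\log B\quad(\sigma>s),\qquad P(\sigma)>A(s)\log B\quad(1/d<\sigma<s). \tag{4}$$

**Absorbing the $\varepsilon$ in (G3).** Given any distinct $s,\sigma>0$, define $D>1$ by

$$(D-1)\sigma=(d-1)s,\qquad\text{so that}\qquad D\sigma=ds+(\sigma-s). \tag{5}$$

If $\sigma>s$, then $D<d$, so $\lambda(a)\ll a^{-D}$. If $\sigma<s$, then $D>d$, so $\zeta(a)\gg a^{-D}$.

## 3. The upper bound in (a)

Let $\pi(w)$ be the product of the letters of $w$, with $\pi(\emptyset)=1$. For real $R>0$ put

$$J(w,R)=\bigcup_{a\ge R}I_{wa}.$$

By (G1) and (1), this is an interval of length at most $\lambda(w)\sum_{a\ge R}\lambda(a)$. For any $\sigma>s>0$, the bound $\lambda(a)\ll a^{-D}$ and (5) give

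$$|J(w,R)|^\sigma\ll\lambda(w)^\sigma R^{-(d-1)s}. \tag{6}$$

They also give $\Lambda:=\sum_a\lambda(a)^\sigma a^{ds-1}\ll\sum_a a^{-1-(\sigma-s)}<\infty$. By (1),

$$\sum_{v\in\mathbb N^i}\lambda(v)^\sigma\pi(v)^{ds-1}\le\Lambda^i\qquad(i\ge0). \tag{7}$$

Now take $s=s_0(B)$, $A=A(s)$ and $\sigma>s$. Suppose that $\prod_m a_{n+i_m}(x)^{t_m}\ge\Phi(n)$, and put $y_m=\log a_{n+i_m}(x)$. Each $A_m(\cdot,s)$ is linear, so the definition of $A$ gives

$$\max_m A_m(y,s)\ge A\sum_m t_my_m\ge A\log\Phi(n).$$

Thus, for some $m$,

$$a_{n+i_m}^{(d-1)s}\prod_{j<m}a_{n+i_j}^{ds-1}\ge\Phi(n)^A.$$

Put $u=a_1\dots a_{n-1}$ and $v=a_n\dots a_{n+i_m-1}$. Since $ds-1\ge0$, the product over $j<m$ is at most $\pi(v)^{ds-1}$. Therefore $x\in J(uv,R_n(v))$, where $R_n(v)$ is defined by

$$R_n(v)^{(d-1)s}=\Phi(n)^A\,\pi(v)^{1-ds}.$$

Let $\mathcal J_n$ consist of the intervals $J(uv,R_n(v))$ for all $u\in\mathbb N^{n-1}$ and all words $v$ of length at most $i_k$. By (1), (6) and (7),

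$$\sum_{J\in\mathcal J_n}|J|^\sigma\ll\Phi(n)^{-A}\sum_{u\in\mathbb N^{n-1}}\lambda(u)^\sigma\ \sum_{i=0}^{i_k}\Lambda^i.$$

By Lemma 1 and (4), the $n$th root of the right side has upper limit $B^{-A}e^{P(\sigma)}<1$. So the sum over $n$ converges, and $\dim_H E(\Phi)\le\sigma$. Let $\sigma\downarrow s$. ∎

## 4. The lower bound in (a)

### 4.1 The energy of a product measure

Fix $0<\sigma<1$. A *block* is a finite nonempty set $W$ of words of the same positive length, whose closed intervals $I_w$ are pairwise disjoint, together with a probability vector $p$ on $W$. Define

$$\alpha(W)=\sum_{w\in W}\frac{p(w)^2}{\zeta(w)^\sigma},\qquad \beta(W)=\sum_{\substack{u,v\in W\\u\ne v}}\frac{p(u)\,p(v)}{\operatorname{dist}(I_u,I_v)^\sigma}.$$

Both numbers are finite.

**Lemma 2.** *Let $W_1,W_2,\dots$ be blocks, and write $\alpha_\ell=\alpha(W_\ell)$ and $\beta_\ell=\beta(W_\ell)$. Suppose that*

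$$\inf_\ell\ \alpha_1\cdots\alpha_\ell=0\qquad\text{and}\qquad\sum_{\ell\ge1}\alpha_1\cdots\alpha_{\ell-1}\beta_\ell<\infty. \tag{8}$$

*Then the set $F$ of points coded by concatenations $u_1u_2\dots$ with $u_\ell\in W_\ell$ satisfies $\dim_H F\ge\sigma$.*

*Proof.* By (2), $F$ is a continuous image of $\prod_\ell W_\ell$, so it is compact. Choose words $u_\ell,v_\ell\in W_\ell$ according to the given probability vectors, all independently. Let $X$ and $Y$ be the points coded by $u_1u_2\dots$ and $v_1v_2\dots$.

Since $\zeta\le1$, the probability that $u_j=v_j$ for all $j\le\ell$ is at most $\alpha_1\cdots\alpha_\ell$. So almost surely there is a first $\ell$ with $u_\ell\ne v_\ell$. For this $\ell$, repeated use of (1) gives

$$|X-Y|\ge\zeta(u_1)\cdots\zeta(u_{\ell-1})\operatorname{dist}(I_{u_\ell},I_{v_\ell}).$$

Splitting the expectation according to $\ell$ and using independence, we get

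$$\mathbb E\,|X-Y|^{-\sigma}\le\sum_{\ell\ge1}\alpha_1\cdots\alpha_{\ell-1}\beta_\ell<\infty.$$

Apply the energy criterion to the law of $X$. ∎

For real $R\ge1$, let $G(R)$ be the set of even digits in $[2R,4R)$, with the uniform distribution. It has between $R/2$ and $2R$ elements, and it is a block by (G1). For example, $G(1)=\{2\}$.

**Lemma 3.** *If $\sigma<s\le1$, then*

$$\alpha(G(R))\ll R^{ds-1},\qquad \beta(G(R))\ll R^{(d-1)s}.$$

*Proof.* Take $D$ from (5). Every $a\le4R$ satisfies $|I_a|\ge\zeta(a)\gg R^{-D}$. Hence $\alpha(G(R))\ll R^{D\sigma-1}\le R^{ds-1}$.

For distinct $a,a'\in G(R)$, there are $|a-a'|-1\ge|a-a'|/2$ first-level intervals between $I_a$ and $I_{a'}$. So $\operatorname{dist}(I_a,I_{a'})\gg|a-a'|R^{-D}$. Since $\sigma<1$,

$$\beta(G(R))\ll R^{D\sigma-1}\sum_{1\le j\le2R}j^{-\sigma}\ll R^{(D-1)\sigma}=R^{(d-1)s}.\qquad ∎$$

### 4.2 The construction

Take $s=s_0(B)\le1$ and $A=A(s)$. Let $0<\sigma<s$ with $\sigma\ne1/d$. We show that $\dim_H E(\Phi)\ge\sigma$.

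**Step 1: a block with small $\alpha$.** There is $N$ such that

$$\sum_{w\in\mathbb N^N}\zeta(w)^\sigma>2B^{NA}.$$

For $\sigma>1/d$, this follows from Lemma 1 and (4). For $\sigma<1/d$, take $N=1$: the series diverges by (G3).

Keep finitely many words so that the inequality still holds, and list their intervals from left to right. Then keep either the odd-numbered or the even-numbered ones, whichever give the larger sum. The resulting set $W$ has pairwise disjoint intervals, and

$$Z:=\sum_{w\in W}\zeta(w)^\sigma>B^{NA}\ge1.$$

With $p(w)=\zeta(w)^\sigma/Z$, it is a block with $\alpha(W)=1/Z$.

**Step 2: the sizes of the large digits.** Choose $b\in S$ with $\max_m A_m(b,s)=A$. Put $\gamma_{i_m}=b_m$, and put $\gamma_i=0$ for all other integers $i$. Then

$$(ds-1)\sum_{j<i}\gamma_j+(d-1)s\,\gamma_i\le A\qquad\text{for every } i\in\mathbb Z. \tag{9}$$

Indeed, for $i=i_m$ the left side is $A_m(b,s)$. For any other $i$, it is either $0$ or $(ds-1)(b_1+\dots+b_m)$ for some $m$. The latter is at most $A_m(b,s)$, because $s\le1$ gives $ds-1\le(d-1)s$.

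**Step 3: one stage.** Suppose that blocks have been chosen for the digit positions $1,\dots,L$. For an integer $n>L$, to be specified below, the next *stage* consists of:

- $q=\lfloor(n-1-L)/N\rfloor$ copies of $W$;
- then the block $G(\Phi(n)^{\gamma_i})$ at each remaining position $n+i$, up to and including $n+i_k$.

The copies of $W$ end before position $n$, and at most $N+i_k$ one-digit blocks follow them. Every choice of digits from this stage satisfies

$$\prod_m a_{n+i_m}^{t_m}\ge\Phi(n)^{\sum_m t_mb_m}=\Phi(n). \tag{10}$$

Let $\alpha^*$ be the product of the numbers $\alpha$ over this stage. Let $\beta^*$ be the sum in (8), formed from the blocks of this stage alone.

The copies of $W$ contribute $\beta(W)\sum_{0\le j<q}Z^{-j}$ to $\beta^*$. By Lemma 3 and (9), the one-digit block at position $n+i$ contributes at most a constant times

$$Z^{-q}\,\Phi(n)^{(ds-1)\sum_{j<i}\gamma_j+(d-1)s\gamma_i}\le Z^{-q}\Phi(n)^A.$$

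Lemma 3 and (9) with $i=i_k+1$ give the same bound for $\alpha^*$. Thus, with $C$ independent of $n$ and $L$,

$$\alpha^*\le CZ^{-q}\Phi(n)^A,\qquad \beta^*\le\frac{\beta(W)}{1-1/Z}+CZ^{-q}\Phi(n)^A.$$

For fixed $L$,

$$\liminf_{n\to\infty}\big(Z^{-q}\Phi(n)^A\big)^{1/n}=Z^{-1/N}B^A<1.$$

We can therefore choose $n>L$ with $CZ^{-q}\Phi(n)^A\le\frac12$.

**Step 4: repetition.** Start with $L=0$ and repeat Step 3 indefinitely, each time replacing $L$ by $n+i_k$. After $j$ stages, the product of all the numbers $\alpha$ is at most $2^{-j}$. Hence the whole series in (8) is at most

$$\sum_{j\ge0}2^{-j}\Big(\frac{\beta(W)}{1-1/Z}+\frac12\Big)<\infty.$$

By Lemma 2, the resulting set $F$ has dimension at least $\sigma$. By (10), $F\subset E(\Phi)$. Letting $\sigma\uparrow s$ completes the proof of (a). ∎

**Remark.** The endpoint $s_0(B)=1/d$ does occur. Take affine branches with $|I_a|$ proportional to $(a\log^2(a+1))^{-d}$. Then $P$ is bounded above on $(1/d,\infty)$, while $A(s)\ge A(1/d)>0$. So $s_0(B)=1/d$ for all large $B$. The lower-bound argument in [BR] starts from an exponent strictly between $1/d$ and $s_0(B)$, so it needs a supplement in this case. Here the case is covered by taking $\sigma<1/d$ in Step 1.

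## 5. Proof of (b)

Let $B=\infty$. For $c>1$ put $s_c=1/(1+(d-1)c)<1/d$. For every $s$ we have the identity

$$(ds-1)+(c-1)(d-1)s=\frac{s}{s_c}-1. \tag{11}$$

**Lower bound.** We may assume $\kappa<\infty$. Take $c>\kappa$ and $0<\sigma<s<s_c$, and let $W_\ell=G(\exp(c^\ell))$. Since $\sum_{1\le j<\ell}c^j=c^\ell/(c-1)+O(1)$, Lemma 3 and (11) give

$$\alpha_1\cdots\alpha_{\ell-1}\le\exp\Big(\frac{ds-1}{c-1}\,c^\ell+O(\ell)\Big),\qquad \alpha_1\cdots\alpha_{\ell-1}\beta_\ell\le\exp\Big(\frac{s/s_c-1}{c-1}\,c^\ell+O(\ell)\Big).$$

Both coefficients of $c^\ell$ are negative, so Lemma 2 applies.

Every point of the resulting set $F$ satisfies $a_{n+i_1}^{t_1}\ge\exp(t_1c^n)$ for all $n$. Since $c>\kappa$, the right side exceeds $\Phi(n)$ infinitely often. Thus $F\subset E(\Phi)$ and $\dim_H E(\Phi)\ge\sigma$. Let $\sigma\uparrow s_c$ and then $c\downarrow\kappa$.

**Upper bound for $\kappa=1$.** For every finite $B_1>1$, we have $\Phi(n)\ge B_1^n$ for all large $n$. So (a) gives $\dim_H E(\Phi)\le s_0(B_1)$. Since $P$ is finite and $A$ is positive on $(1/d,\infty)$, we have $s_0(B_1)\to1/d$ as $B_1\to\infty$.

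**Upper bound for $\kappa>1$.** Take $1<c<\kappa$, $s=s_c$ and $\sigma>s$. With $\Lambda$ as in (7), choose $H>1$ such that $H^{(d-1)s}>\Lambda$.

Let $x\in E(\Phi)$ and put $z_n=\log(a_1\cdots a_n)$. Infinitely often $z_{n+i_k}\max_m t_m\ge\log\Phi(n)$, and $c^{-n}\log\Phi(n)\to\infty$. So the sequence $c^{-n}z_n$ is unbounded. It follows that

$$z_{n+1}\ge cz_n+n\log H\qquad\text{for infinitely many } n.$$

Otherwise the increments of $c^{-n}z_n$ would eventually be at most $nc^{-n-1}\log H$, which is summable.

For each such $n$, the word $w=a_1\dots a_n$ satisfies $a_{n+1}\ge H^n\pi(w)^{c-1}$. That is, $x\in J(w,H^n\pi(w)^{c-1})$. By (11), $(c-1)(d-1)s=1-ds$. So (6) and (7) give

$$\sum_{w\in\mathbb N^n}\big|J(w,H^n\pi(w)^{c-1})\big|^\sigma\ll H^{-n(d-1)s}\sum_{w\in\mathbb N^n}\lambda(w)^\sigma\pi(w)^{ds-1}\le\big(H^{-(d-1)s}\Lambda\big)^n.$$

This is summable in $n$, so $\dim_H E(\Phi)\le\sigma$. Let $\sigma\downarrow s_c$ and then $c\uparrow\kappa$. This includes the case $\kappa=\infty$ and proves (b). ∎

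## References

[BR] A. Bakhtawar, M. Rams, *Hausdorff dimension for the weighted products of multiple digits in d-decaying Gauss like systems*, arXiv:2512.02641.

[BHKW] A. Bakhtawar, M. Hussain, D. Kleinbock, B.-W. Wang, *Metrical properties for the weighted products of multiple partial quotients in continued fractions*, arXiv:2202.11212.

[BGH] A. Brown-Sarre, G. González Robert, M. Hussain, *Metrical properties of weighted products of consecutive Lüroth digits*, 2023.

[CWW] C.-Y. Cao, B.-W. Wang, J. Wu, *The growth speed of digits in infinite iterated function systems*, Studia Math. 217 (2013).

[F] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.

[FWLT] D.-J. Feng, J. Wu, J.-C. Liang, S. Tseng, *Appendix to the paper by T. Łuczak: a simple proof of the lower bound*, Mathematika 44 (1997), 54–55.

[He] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.

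[HWX] L. Huang, J. Wu, J. Xu, *Metric properties of the product of consecutive partial quotients in continued fractions*, Israel J. Math. 238 (2020).

[HS] M. Hussain, N. Shulga, *Metrical properties of exponentially growing partial quotients*, Forum Math., doi:10.1515/forum-2024-0007; arXiv:2309.10529.

[Łu] T. Łuczak, *On the fractional dimension of sets of continued fractions*, Mathematika 44 (1997), 50–53.

[Ly] R. Lyons, *Random walks and percolation on trees*, Ann. Probab. 18 (1990), 931–958.

[PRa] T. Persson, M. Rams, *On shrinking targets for piecewise expanding interval maps*, arXiv:1406.6785.

[PRe] T. Persson, H. W. J. Reeve, *A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation*, arXiv:1302.0954.

[WW] B.-W. Wang, J. Wu, *Hausdorff dimension of certain sets arising in continued fraction expansions*, Adv. Math. 218 (2008), 1319–1339.
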